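\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem*{rem*}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trunk}{trunk}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\guts}{guts}

\title{A J{\o}rgensen--Thurston inequality for the bridge number of every hyperbolic link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bridge number of a hyperbolic link is not bounded in terms of its volume, although a linear bound holds for alternating links. We give a correction that is valid for all hyperbolic links: the bridge number is at most a universal constant times the product of the volume and the trunk. For knots the constant can be taken to be $1/v_8$. The product is optimal up to the constant, and for knots the trunk can be replaced by the tree-width of any diagram. It follows that volume bounds bridge number linearly for arborescent links and for knots of bounded tree-width. On an arbitrary class of hyperbolic knots, volume bounds bridge number polynomially if and only if it bounds tree-width polynomially. Along the way we show that a hyperbolic knot with $m\geq 1$ disjoint, non-parallel essential meridional spheres has volume at least $(m+3)v_8/2$.
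\end{abstract}
\maketitle

\section{Introduction}

By a theorem of J{\o}rgensen and Thurston, the Heegaard genus of a hyperbolic $3$-manifold is at most a universal constant times its volume. For a link $L\subset S^3$, the counterpart of Heegaard genus is the bridge number $\beta(L)$. Write $\vol(L)$ for the volume of the complement of a hyperbolic link. Blair, Kjuchukova, Velazquez and Villanueva~\cite{BKVV} raised the following problem.

\begin{quest}\label{JT}
On which classes of hyperbolic links is $\beta(L)$ bounded by a constant multiple of $\vol(L)$?
\end{quest}

They showed that alternating links form such a class, by combining the Wirtinger number with Lackenby's volume estimate~\cite{La}. Some restriction is needed, because there are twisted torus knots of bounded volume and unbounded bridge number~\cite{BTZ},~\cite{CFKNP}. Purcell and Zupan~\cite{PZ} proved that volume does not bound the higher genus bridge numbers either.

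We show that a single invariant limits the failure of the inequality, for all hyperbolic links at once. Recall that the \emph{trunk} of $L$, introduced by Ozawa~\cite{Oz}, is the least integer $k$ such that $L$ has a Morse position meeting every level plane in at most $k$ points. The bridge number counts all the maxima of a position, whereas the trunk sees one level at a time. Thus $\trunk(L)\leq 2\beta(L)$, but there is no inequality in the other direction: a connected sum of any number of trefoils has trunk $4$. We work with a still smaller invariant, for which the level spheres may be arranged along a tree.

All spheres are transverse to $L$. Let $C$ be a $3$-ball from which the interiors of finitely many disjoint balls, possibly none, have been removed. It has one \emph{outer} boundary sphere, and the others are \emph{inner}. Let $\tau\subset C$ be a union of properly embedded arcs. We call $(C,\tau)$ a \emph{simple pair} if there are disjoint disks in $C\setminus\tau$, with boundary on the outer sphere, which cut $(C,\tau)$ into
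\begin{enumerate}
\item products $(S\times I,\{\text{points}\}\times I)$, one for each inner sphere $S=S\times\{0\}$, and
\item balls which are disjoint from $\tau$ or meet it in one unknotted arc.
\end{enumerate}

\begin{defn}
A \emph{bridge system} for $L$ is a nonempty finite family of disjoint spheres, each labeled \emph{thick} or \emph{thin}, which cuts $(S^3,L)$ into simple pairs whose outer spheres are thick and whose inner spheres are thin. Its \emph{width} is the largest number of points in which one of its spheres meets $L$. We denote by $w(L)$ the least width of a bridge system for $L$.
\end{defn}

Bridge systems are the genus zero multiple Heegaard splittings of Hayashi and Shimokawa~\cite{HS}. The thick and thin levels of a Morse position form one, so
\[
w(L)\leq \trunk(L)\leq 2\beta(L).
\]
Let $v_3=1.0149\ldots$ and $v_8=3.6638\ldots$ be the volumes of the regular ideal tetrahedron and octahedron.

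\begin{thm}[Main Theorem]\label{main}
Let $L\subset S^3$ be a hyperbolic link. Put $\kappa=v_8$ if $L$ is a knot, and $\kappa=(v_3^{-1}+v_8^{-1})^{-1}=0.794\ldots$ otherwise. Then
\[
\kappa\,\beta(L)< w(L)\,\vol(L).
\]
In particular, $\kappa\,\beta(L)<\trunk(L)\,\vol(L)$.
\end{thm}

The product on the right has the correct order of magnitude. For instance, it cannot be replaced by a multiple of $\trunk(L)+\vol(L)$.

\begin{thm}\label{sharp}
There are a constant $C$ and hyperbolic links $L_1,L_2,\dots$ such that $w(L_i)\to\infty$, $\vol(L_i)\to\infty$ and
\[
\trunk(L_i)\,\vol(L_i)\leq C\,\beta(L_i).
\]
\end{thm}

The Main Theorem supplies new classes for Question~\ref{JT}, with no hypothesis on the signs of crossings or on the amount of twisting. It also answers the polynomial version of the question for knots. Let $\tw(K)$ be the least tree-width of the four-valent graph underlying a diagram of $K$.

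\begin{cor}\label{classes}
\leavevmode
\begin{enumerate}
\item Every hyperbolic arborescent link satisfies $\kappa\,\beta(L)<8\vol(L)$.
\item Every hyperbolic knot satisfies
\[
\tfrac12\tw(K)\leq\beta(K)<\frac{8}{v_8}\,\bigl(\tw(K)+1\bigr)\vol(K).
\]
\item On a class of hyperbolic knots, $\beta$ is bounded by a polynomial in the volume if and only if $\tw$ is.
\end{enumerate}
\end{cor}

The geometric part of the proof is an estimate for tangle decompositions. Call a sphere $S$ \emph{essential} if it meets $L$ in at least four points and $S\setminus L$ is incompressible in $S^3\setminus L$. The estimate does not depend on the number of strands.

\begin{thm}\label{spheres}
If a hyperbolic knot $K$ has $m\geq1$ disjoint, pairwise non-parallel essential spheres, then $\vol(K)\geq (m+3)v_8/2$.
\end{thm}

The closest earlier work is that of de Mesmay, Purcell, Schleimer and Sedgwick~\cite{DPSS}. They convert a diagram of small tree-width into a narrow bridge system and thin it using~\cite{HS}. They conclude that the knot has either a small bridge sphere or a small essential planar surface. We follow their reduction, and we use volume to bound the bridge number in the second case as well. Our volume estimate rests on the guts inequality of Agol, Storm and Thurston~\cite{AST}, whose work was applied to particular decompositions of links into tangles in~\cite{ACL}. The role of books of $I$-bundles as the obstruction to such estimates goes back to Culler and Shalen~\cite{CS}. We restrict these books by the standard device of looking for a lens space summand in $S^3$.

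Our results fall short of a complete answer to Question~\ref{JT}. They characterize polynomial bounds and not linear ones, and they do not contain the theorem of~\cite{BKVV} on alternating links. We do not address the Meridional Rank Conjecture, which was the principal motivation of~\cite{BKVV}.

\section{Proof of the main theorem}

Throughout this section $L$ is a hyperbolic link. The proof has two parts. First, we cut $(S^3,L)$ along essential spheres into pieces, each of which contributes at most $w(L)/2$ to the bridge number. Secondly, we bound the number of pieces by the volume.

\begin{defn}
The \emph{chambers} of a finite family of disjoint spheres are the closures of its complementary regions. The chambers of a bridge system are those of its family of thin spheres. A chamber $Y$ is a \emph{product} if $(Y,L\cap Y)\cong(S^2\times I,\{\text{points}\}\times I)$.
\end{defn}

The chambers are the vertices of a tree whose edges are the spheres. A chamber of a bridge system is the union of two simple pairs along a thick sphere.

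We use the thinning theorem of Hayashi and Shimokawa~\cite{HS} in the following form; see also~\cite{DPSS} and~\cite{TT}. \emph{Every bridge system can be converted into one whose thin spheres are incompressible in the complement of $L$, by a sequence of untelescopings and deletions of trivial pieces.} These operations replace a sphere by components of its compressions in $S^3\setminus L$, or they discard spheres. Hence they do not increase the width.

\begin{prop}\label{thin}
The link $L$ has a bridge system of width $w(L)$ whose thin spheres are all essential.
\end{prop}

\begin{proof}
Thin a system of width $w(L)$. Suppose that a thin sphere $S$ then meets $L$ in at most two points. Since $L$ is hyperbolic, $S$ bounds a ball $E$ which misses $L$ or meets it in an unknotted arc. Delete $S$ and all spheres inside $E$. The simple pair adjacent to $S$ from outside $E$ remains simple when $E$ is added to it, because one piece of type~(1) becomes a piece of type~(2). After finitely many deletions, every thin sphere is essential.
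\end{proof}

\begin{prop}\label{assemble}
If $L$ has a bridge system of width $w$ with $N$ non-product chambers, then $\beta(L)\leq Nw/2$.
\end{prop}

\begin{proof}
For a tangle $T$ in an oriented ball $B$, consider the orientation-preserving identifications of $B$ with the unit ball for which $T$ misses the origin and the radius is a Morse function on $T$. Let $b(B,T)$ be the least number of local minima of this function. We write $b(B)$ when $T=L\cap B$. We need three elementary observations.

(a) Deleting a thin neighborhood of a radius which misses $T$ presents $(B,T)$ as a \emph{box} $D^2\times I$, with all endpoints on the top face and with $b(B,T)$ minima of the height. Conversely, a box can be placed in the unit ball so that height becomes radius. By setting boxes side by side, we see that $b$ is subadditive under boundary connected sum along disks disjoint from the tangles.

(b) The strands leaving the top of a box can be bent over, as a parallel bundle, so that they point downward. This creates maxima but no minima.

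(c) Suppose that a spherical shell containing a tangle is glued to the unit ball by an orientation-preserving diffeomorphism of $S^2$. This diffeomorphism is isotopic to the identity. Tracing the isotopy in a collar realizes the gluing by strands that are monotone in the radius, so no minima are added.

Choose a chamber $Y_0$ with at most one boundary sphere; it is not a product. From one of its two simple pairs remove a small open ball disjoint from $L$. The pair remains simple and acquires a new inner sphere. Every chamber $Y$ now has a distinguished boundary sphere, the one facing the removed ball, and this sphere bounds a ball $B_Y$ containing $Y$. The other boundary spheres of $Y$ bound the balls $B_{Y_1},\dots,B_{Y_p}$ of the adjacent chambers.

If $Y$ is a product, then $b(B_Y)=b(B_{Y_1})$. We claim that for every other chamber
\begin{equation}\label{step}
b(B_Y)\leq \frac w2+\sum_{i=1}^p b(B_{Y_i}).
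\end{equation}
The thick sphere $H\subset Y$ divides $B_Y$ into a ball $B'$ and a shell $B''$.

By the definition of a simple pair, $B'$ is a boundary connected sum of copies of those $B_{Y_i}$ which it contains and of balls containing at most one unknotted arc. Each of these arcs has both endpoints on $H$, so there are at most $w/2$ of them. By~(a),
\[
b(B')\leq \frac w2+\sum_{B_{Y_i}\subset B'}b(B_{Y_i}).
\]

Likewise, $B''$ is obtained from a product shell by boundary connected sums on its inner sphere. The summands are copies of the remaining $B_{Y_i}$ and balls containing at most one unknotted arc. After sliding the attaching disks, we may assume that each summand is attached directly to the product. We realize this pair in $S^2\times[1,2]$, with $H=S^2\times\{1\}$, using disjoint vertical columns for the summands. The strands of the product are vertical. Each unknotted arc is a cap with one maximum. Each $B_{Y_i}$ is a box whose strands are bent down to $H$ as in~(b). The number of interior minima in the shell is then $\sum_{B_{Y_i}\subset B''}b(B_{Y_i})$. Gluing $B''$ to $B'$ as in~(c) proves~\eqref{step}.

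Induction along the tree gives $b(B_{Y_0})\leq Nw/2$. The ball $B_{Y_0}$ contains $L$, and its concentric spheres are level spheres of a standard height function on $S^3$. Therefore $\beta(L)\leq Nw/2$.
\end{proof}

We next recall the definition of guts; see~\cite{AST} and~\cite{FKP}. Consider a nonempty family of disjoint essential spheres, and let $F$ be its intersection with the exterior of $L$. The surface $F$ is incompressible and has no annular component. Its boundary lies on tori, so it is also boundary-incompressible. For a chamber $Y$, let $X$ be the part of $Y$ in the exterior of $L$. We call $X\cap F$ the \emph{horizontal boundary} of $X$. The rest of $\partial X$ consists of a \emph{parabolic annulus} around each arc of $L\cap Y$ and a torus around each closed component.

By the theory of the characteristic submanifold, there are disjoint incompressible annuli in $X$, with boundary in the horizontal boundary and not parallel into it, which cut $X$ into pieces of four kinds. We call them \emph{cutting annuli}. The pieces are:
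\begin{itemize}
\item \emph{pages}: $I$-bundles over surfaces of negative Euler characteristic, whose $\partial I$-bundle is horizontal and whose vertical boundary consists of cutting and parabolic annuli;
\item \emph{bindings}: solid tori whose boundary is a union of $\pi_1$-injective annuli, in which horizontal annuli alternate with cutting or parabolic ones;
\item thickened tori, each adjacent to a closed component of $L\cap Y$;
\item components of the \emph{guts}, each of which has Euler characteristic at most $-1$.
\end{itemize}
Write $\guts(F)$ for the union of the guts of all chambers. The theorem of Agol, Storm and Thurston~\cite[Theorem 9.1]{AST}, together with Miyamoto's bound for manifolds with geodesic boundary, states that
\begin{equation}\label{AST}
\vol(L)\geq -v_8\,\chi(\guts(F)).
\end{equation}
In particular, at most $\vol(L)/v_8$ chambers have nonempty guts.

\begin{prop}\label{book}
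Let $Y$ be a chamber of a nonempty family of disjoint essential spheres. Assume that $Y$ has at most two boundary spheres, contains no closed component of $L$, and has empty guts. Then $Y$ is a product.
\end{prop}

\begin{proof}
The cutting and parabolic annuli divide $Y$ into pages, bindings and neighborhoods $D^2\times I$ of the arcs of $L\cap Y$. We regard the last of these as $I$-bundles over disks. Form the graph with a vertex for each piece and an edge for each annulus, and let $d(P)$ be the degree of the piece $P$. Since $Y$ is simply connected, every annulus separates it. The graph is therefore a tree, and
\begin{equation}\label{tree}
\sum_P\bigl(2-d(P)\bigr)=2.
\end{equation}

{\it (1) Every page is a product $Q\times I$ with $Q$ planar.} A twisted $I$-bundle contains a M\"obius band whose boundary is a simple closed curve in $\partial Y$. Capping it with a disk in $\partial Y$ would embed a projective plane in $S^3$. So the bundle is a product, and $Q$ embeds in a sphere.

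{\it (2) The annuli on the boundary of a binding $P$ are longitudinal.} Their cores represent $q$ times a generator of $\pi_1(P)$, for some $q\geq1$. The core of a horizontal annulus lies on a sphere of $\partial Y$, so it bounds a disk in the ball on the other side of that sphere. The union of $P$ and a neighborhood of this disk is a submanifold of $S^3$ bounded by a sphere, with fundamental group $\mathbb Z/q$. It must be a ball, so $q=1$.

{\it (3) Every binding has degree at least two.} Otherwise its boundary consists of one horizontal annulus and one other annulus $A$, and by (2) these are parallel. This is impossible if $A$ is a cutting annulus. If $A$ is parabolic, the horizontal annulus is an entire component of $F$, although every sphere of the family has at least four punctures.

Let $s$ be the number of boundary spheres of $Y$. By (1), an $I$-bundle piece $P$ meets $\partial Y$ in two planar surfaces, each with $d(P)$ boundary circles. A binding meets $\partial Y$ in annuli. Adding Euler characteristics and using~\eqref{tree}, we obtain
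\[
s=\frac{\chi(\partial Y)}2=\sum_{I\text{-bundles}}\bigl(2-d(P)\bigr)
=2+\sum_{\text{bindings}}\bigl(d(P)-2\bigr).
\]
Since $s\leq2$, it follows from (3) that every binding has degree two. By (2), each binding is then an $I$-bundle over an annulus, with the two horizontal annuli as its $\partial I$-bundle. The $I$-bundle structures of adjacent pieces can be matched along their common annuli. Hence $Y$ is an $I$-bundle over a closed surface, and $L\cap Y$ is a union of fibers. The surface is a sphere because $Y$ is simply connected.
\end{proof}

\begin{rem*}
The hypothesis on closed components is needed. A circle surrounding two parallel strands in a ball is an essential tangle whose exterior is the union of a page and a thickened torus. This is why our constant is smaller for links.
\end{rem*}

\begin{prop}\label{count}
A nonempty family of disjoint essential spheres for $L$ has at most $2\vol(L)/\kappa-2$ non-product chambers.
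\end{prop}

\begin{proof}
Let $n$ be the number of non-product chambers with at most two boundary spheres. We first show that $n\leq\vol(L)/\kappa$.

{\it Case 1: $L$ is a knot.} Every sphere meets $L$, so no chamber contains a closed component. By Proposition~\ref{book}, all $n$ chambers have nonempty guts. By~\eqref{AST}, $n\leq \vol(L)/v_8$.

{\it Case 2: $L$ has $\ell>1$ components.} At most $\ell$ chambers contain a closed component, so the same argument gives $n\leq \vol(L)/v_8+\ell$. Adams~\cite{Ad} proved that a hyperbolic $3$-manifold with $\ell$ cusps has volume at least $\ell v_3$. Thus $n\leq(v_8^{-1}+v_3^{-1})\vol(L)$.

Every leaf of the tree of chambers is among the $n$ chambers just counted. In a finite tree with at least one edge, the number of vertices of degree at least three is at most the number of leaves minus two. The total number of non-product chambers is therefore at most $2n-2$.
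\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take the bridge system of Proposition~\ref{thin}.

Suppose first that it has no thin sphere. Then it is a single bridge sphere, and $\beta(L)\leq w(L)/2$. Cao and Meyerhoff~\cite{CM} proved that $\vol(L)\geq 2v_3$, and $2v_3>v_8/2\geq\kappa/2$. Hence $\kappa\,\beta(L)<w(L)\vol(L)$.

If there is a thin sphere, Propositions~\ref{assemble} and~\ref{count} give
\[
\beta(L)\leq \frac{w(L)}2\left(\frac{2\vol(L)}{\kappa}-2\right)<\frac{w(L)\vol(L)}{\kappa}.\qedhere
\]
\end{proof}

\section{Applications and further questions}

We now prove Theorem~\ref{spheres} and Corollary~\ref{classes} and draw some consequences. The examples of Theorem~\ref{sharp} are constructed in the Appendix.

\begin{proof}[Proof of Theorem~\ref{spheres}]
The spheres have $m+1$ chambers, none of which is a product. By Proposition~\ref{count}, $m+1\leq 2\vol(K)/v_8-2$.
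\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
{\it (1)} It suffices to show that $w(L)\leq8$, which we do by the construction of~\cite{DPSS}. An arborescent link has a diagram that is cut by disjoint circles, each meeting it in four points, into disks and pairs of pants. Each disk contains a rational tangle. Each pair of pants contains six disjoint arcs, two joining each pair of boundary circles. Cap the circles above and below the projection sphere to obtain disjoint spheres, and label them thin.

In the chamber of a disk, take a thick sphere parallel to the boundary. In the chamber of a pair of pants, take parallel copies of two boundary spheres and join them by a tube running between the two arcs that connect them. This thick sphere meets $L$ in eight points. On one side of it lies a boundary connected sum of two products. On the other lies a product with four strands, together with two unknotted arcs that can be cut off by disks. We have obtained a bridge system of width at most $8$.

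{\it (2)} By~\cite{DPSS}, a knot diagram of tree-width $k$ gives rise to a bridge system of width at most $8k+8$. The upper bound follows from the Main Theorem. For the lower bound, order the crossings of a $2\beta(K)$-strand plat diagram by height. At most $2\beta(K)$ edges join any initial segment to its complement. The graph thus has cutwidth, and hence tree-width, at most $2\beta(K)$.

{\it (3)} This is immediate from the two inequalities in (2).
\end{proof}

For knots of small volume we obtain an equality.

\begin{cor}\label{small}
A hyperbolic knot $K$ with $\vol(K)<2v_8=7.327\ldots$ has no essential sphere, and
\[
w(K)=\trunk(K)=2\beta(K).
\]
This applies to every hyperbolic knot whose complement has an ideal triangulation with at most seven tetrahedra.
\end{cor}

\begin{proof}
The first assertion is the case $m=1$ of Theorem~\ref{spheres}. The system of Proposition~\ref{thin} is then a single bridge sphere, so $2\beta(K)\leq w(K)$. The last assertion holds because $7v_3<2v_8$.
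\end{proof}

Corollary~\ref{classes} can also be read as a lower bound on the tree-width of every diagram of a hyperbolic knot:
\[
\tw(K)>\frac{v_8\,\beta(K)}{8\vol(K)}-1 .
\]
Using this bound requires no knowledge of the essential surfaces in the exterior of $K$. On any family of bounded volume, bridge number, trunk and tree-width agree up to multiplicative constants. In particular, the twisted torus knots mentioned in the Introduction have unbounded tree-width. By contrast, Maria and Purcell~\cite{MP} proved that a closed hyperbolic $3$-manifold has a triangulation whose tree-width is linear in its volume.

The J{\o}rgensen--Thurston theorem bounds the Heegaard genus $g(L)$ of the exterior linearly in $\vol(L)$. Up to the value of the constant, the Main Theorem would therefore follow from a positive answer to a purely topological question.

\begin{quest}
Is there a constant $C$ such that $\beta(L)\leq C\,w(L)\,g(L)$ for every non-split link? Can $g(L)$ be replaced by the rank of the link group?
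\end{quest}

The inequality of~\cite{BKVV} for alternating links has no factor of $w(L)$. This suggests a way toward the linear case of Question~\ref{JT}.

\begin{quest}
Is there a natural invariant, bounded above by $w$ and uniformly bounded on alternating links, which can replace $w$ in the Main Theorem?
\end{quest}

\section{Appendix: Sharpness of the inequality}

Following Myers~\cite{My}, call a compact orientable $3$-manifold \emph{excellent} if it is Haken, boundary-irreducible, anannular and atoroidal, and is not a ball. We use two results from~\cite{My}.
\begin{enumerate}
\item Let $J$ be a nonempty compact proper $1$-manifold in a compact connected orientable $3$-manifold, meeting each boundary sphere in at least two points. Then $J$ is homotopic, relative to its endpoints, to a $1$-manifold with excellent exterior.
\item Suppose that a compact connected orientable $3$-manifold is split into excellent pieces along a two-sided surface whose components have negative Euler characteristic. If the copies of the surface and their complement in the boundary are incompressible in the pieces, then the manifold is excellent.
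\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The constants $C_1$ and $C_2$ below do not depend on $N$ or $n$.

{\it (1) A block.} Let $\Theta$ be an unknotted torus inside a ball in $S^2\times I$. On $\Theta$, choose a $(0,1)$-curve $k$ and a $(1,1)$-curve $l$ which meet once. Let $A=l\times[-\varepsilon,\varepsilon]$ be an annulus in a bicollar of $\Theta$. By Myers' first result, there are four disjoint arcs in the exterior of $k\cup\partial A$, joining points $(x_i,0)$ to $(x_i,1)$, such that the union of these arcs with $k\cup\partial A$ has excellent exterior. Call this tangle the \emph{block}. Choose also a two-string tangle in a ball with excellent exterior.

Stack $N$ copies of the block, and close both ends with copies of the two-string tangle. This gives a link $\Lambda_N\subset S^3$. Its exterior is split into excellent pieces by four-punctured spheres. The meridians of the arcs are non-separating curves on the incompressible boundaries of these pieces, so Myers' second result applies. By Thurston's hyperbolization theorem, $\Lambda_N$ is hyperbolic. It has a diagram with $O(N)$ crossings, and the volume of a hyperbolic link is at most $v_8$ times the number of crossings in a diagram. Hence $\vol(\Lambda_N)\leq C_1N$.

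{\it (2) Twisting.} In each block, apply $n$ twists along $A$, and then delete the two components $\partial A$. Here the twist is the homeomorphism of the exterior of $\partial A$ which is supported near $A$ and restricts to the Dehn twist along $l$ on each parallel copy of $\Theta$ meeting the interior of $A$. We choose its sign so that $k$ becomes the $(n,n+1)$-torus knot. Call the resulting link $L_{N,n}$.

The complement of $L_{N,n}$ is obtained from that of $\Lambda_N$ by Dehn filling. On each deleted component, the filling slope is a meridian plus or minus $n$ times the longitude determined by $A$. By Thurston's Dehn surgery theorem~\cite{Th}, once $n$ is large enough in terms of $N$, the link $L_{N,n}$ is hyperbolic and
\[
\vol(L_{N,n})<\vol(\Lambda_N)\leq C_1N.
\]

{\it (3) Trunk and bridge number.} Draw each block as a polygonal tangle in its own horizontal slab, transverse to $A$. The strands cross $A$ in a fixed number of points. Twisting replaces a short segment at each of these points by a spiral of $n$ turns, which can be drawn with $O(n)$ segments. A generic level plane meets only one slab, and it meets each segment at most once. Therefore
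\[
\trunk(L_{N,n})\leq C_2\,n.
\]
On the other hand, $N$ components of $L_{N,n}$ are $(n,n+1)$-torus knots. Each has at least $n$ maxima in every Morse position, by Schubert's theorem~\cite{Sch}. Thus $\beta(L_{N,n})\geq Nn$, and
\[
\trunk(L_{N,n})\,\vol(L_{N,n})\leq C_1C_2\,\beta(L_{N,n}).
\]

Finally, these estimates and the Main Theorem give $w(L_{N,n})>\kappa n/C_1$ and $\vol(L_{N,n})>\kappa N/C_2$. Letting $N\to\infty$, with $n\geq N$ sufficiently large for each $N$, produces the required sequence.
\end{proof}

\end{document}
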